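\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,textwidth=144mm,top=25mm,bottom=25mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Scalability of the Collapsed Gibbs Sampler for Unbalanced Crossed Random Effects Models with Any Number of Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Crossed random effects models are the standard tool for data indexed by several non-nested factors, but the cost of fitting them with conventional algorithms grows superlinearly in the sample size. The collapsed Gibbs sampler, which integrates out the intercept analytically, appears to remove this bottleneck. For sparse data, however, this has only been proved with two factors, known variance components, and designs which are either exactly balanced or have growing numbers of observations per level. We prove it for any number of factors and for random designs with arbitrary sparsity and arbitrarily unequal level frequencies. Under two conditions on the dependence between the factors, neither of which can be dropped, the relaxation time is with high probability bounded by a constant. The same bound holds for backfitting. When most levels are observed at least a fixed number of times, the relaxation time remains bounded if the variance components are sampled as well. Finally, we show that the conjectured convergence rate of the uncollapsed sampler on designs with balanced levels is correct for up to four factors and false for five or more.
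\end{abstract}

\section{Introduction}

Many datasets are indexed by several categorical factors which are not nested within each other. Examples include participants responding to items (Baayen et al., 2008), customers rating products, and students evaluating lecturers. Crossed random effects models assign a random effect to each level of each factor. In large applications only a small fraction of the possible combinations is observed, and the level frequencies are very uneven. This makes computation difficult. Already with two factors, both direct linear algebra and the standard Gibbs sampler can require on the order of $N^{3/2}$ operations for $N$ observations (Gao \& Owen, 2017).

Papaspiliopoulos et al.\ (2020) proposed to integrate out the intercept before updating each factor. One sweep of this collapsed Gibbs sampler has linear cost, and in experiments the required number of sweeps does not grow with the data. An algorithm with both properties is called scalable. Their analysis covers complete balanced tables and two-factor designs with balanced levels, meaning that all levels of a factor are observed equally often. Papaspiliopoulos et al.\ (2023) deduced scalability for random two-factor designs of the latter type. Ghosh et al.\ (2022) proved that the corresponding backfitting algorithm is scalable for two factors when all cells are almost equally likely to be observed and the number of observations per level grows as a power of $N$. Ghosh and Zhong (2021) obtained similar results for the sampler under a weaker balance condition. Whether the sampler is scalable on sparse unbalanced designs with three or more factors has, as far as we know, remained open. So have the cases of heavy-tailed level frequencies and of unknown variance components, even with two factors.

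This paper answers these questions affirmatively. The main obstacle is that the information matrix of a sparse design does not concentrate around its expectation, because some levels receive far more or far fewer observations than expected. We show that the loss of information caused by all such fluctuations is at most a small relative error plus a \emph{constant} multiple of the identity matrix. The prior on the random effects then absorbs the second term. The constant does not depend on the sample size, the numbers of levels, or the level frequencies. We also resolve a conjecture of Papaspiliopoulos et al.\ (2020) on the exact convergence rate of the uncollapsed sampler.

Section \ref{sec:background} defines the model and the samplers. Section \ref{sec:main} states the three theorems, and Section \ref{sec:examples} verifies the conditions for two families of designs and shows why they are needed. Section \ref{sec:discussion} discusses related work and limitations. The proofs are collected in the appendices.

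\section{Background}
\label{sec:background}

\subsection{Crossed Random Effects Models}

There are $K\ge 2$ factors, and factor $k$ has $I_k$ levels. Observation $i=1,\dots,n$ belongs to a cell $z_i=(z_{i1},\dots,z_{iK})$, and the list of these cells is called the design. Let $\bm Z_k$ be the $n\times I_k$ indicator matrix of factor $k$, let $\bm Z=[\bm Z_1,\dots,\bm Z_K]$, and let $n_{kj}$ be the number of observations at level $j$ of factor $k$. The model is
\begin{equation}
\label{eq:model}
\bm y=\mu\bm 1+\sum_{k=1}^K\bm Z_k\bm a_k+\bm e,\qquad
\bm a_k\sim\mathcal N(\bm 0,\tau_k^{-1}\bm I),\qquad
\bm e\sim\mathcal N(\bm 0,\tau_0^{-1}\bm I),
\end{equation}
with independent components and a flat prior on $\mu$. We write $\bm a$ for the stacked effects and $\bm\tau=(\tau_0,\dots,\tau_K)$ for the precisions. Let $\bm\Pi=\bm I-\bm 1\bm 1^T/n$ and $\bm\Delta=\diag(\tau_1\bm I,\dots,\tau_K\bm I)$. After integrating out $\mu$, the posterior of $\bm a$ given $\bm\tau$ is $\mathcal N(\bm m,\bm Q^{-1})$, where
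\begin{equation}
\label{eq:posterior}
\bm Q=\tau_0\bm Z^T\bm\Pi\bm Z+\bm\Delta,\qquad
\bm m=\tau_0\bm Q^{-1}\bm Z^T\bm\Pi\bm y .
\end{equation}

\subsection{Gibbs Samplers and Relaxation Times}

The standard Gibbs sampler draws $\mu,\bm a_1,\dots,\bm a_K$ in turn from their full conditionals. The collapsed sampler (Liu, 1994; Papaspiliopoulos et al., 2020) instead draws $\bm a_1,\dots,\bm a_K$ in turn from their conditionals under $\mathcal N(\bm m,\bm Q^{-1})$. Factor $k$ is updated in three steps:
\begin{enumerate}
\item \textbf{Residuals:} Let $\bar r_j$ be the mean of $\bm y-\sum_{l\ne k}\bm Z_l\bm a_l$ over level $j$ (zero if the level is empty), and let $s_j=\tau_0n_{kj}/(\tau_0n_{kj}+\tau_k)$.
\item \textbf{Intercept:} Draw an auxiliary $\mu$ from the normal distribution with mean $\sum_js_j\bar r_j/\sum_js_j$ and precision $\tau_k\sum_js_j$.
\item \textbf{Effects:} Draw the $a_{kj}$ independently from normal distributions with means $s_j(\bar r_j-\mu)$ and precisions $\tau_0n_{kj}+\tau_k$.
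\end{enumerate}
A sweep costs $\mathcal O(Kn+\sum_kI_k)$ operations. Replacing every draw by its mean gives the centered backfitting algorithm for computing $\bm m$ (Buja et al., 1989; Ghosh et al., 2022).

Let $\|P\|$ be the norm of the transition operator of one sweep, acting on square integrable functions with posterior mean zero. The relaxation time is $\trel=1/(1-\|P\|)$. The $\chi^2$ divergence from the posterior contracts by the factor $\|P\|^2$ in each sweep, and every function has integrated autocorrelation time at most $2\trel$. A bounded relaxation time therefore means that one effective sample has linear cost.

\section{Convergence Rates of the Samplers}
\label{sec:main}

\subsection{Known Variance Components}

Let $\pi$ be a probability distribution on the cells, with one- and two-factor marginals $\pi_k$ and $\pi_{kl}$. We consider two standard models for a random design of size $N$. In the \emph{multinomial design}, $n=N$ and the $z_i$ are independent draws from $\pi$. In the \emph{Bernoulli design}, each cell $z$ is independently observed once with probability $N\pi(z)\le1$, so that $\E n=N$. We impose two conditions, with constants $\gamma,\beta\in(0,1]$ and $\Upsilon\ge1$.
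\begin{enumerate}
\item[(A1)] For all functions $f_1,\dots,f_K$ of the respective factors,
\[
\Var_\pi\Big(\sum_kf_k\Big)\ge\gamma\sum_k\Var_\pi(f_k).
\]
\item[(A2)] For all $k\ne l$ and all sets $S$ and $T$ of levels of these two factors,
\[
\pi_{kl}(S\times T)\le\Upsilon\max\{\pi_k(S),\pi_l(T)\}^{1+\beta}.
\]
\end{enumerate}
Condition (A1) says that the factors are not confounded in the population. Condition (A2) says that rare sets of levels do not occur mostly together. Neither condition restricts the marginals $\pi_k$, and no relation between $N$ and $I_1,\dots,I_K$ is assumed.

\begin{theorem}
\label{th:main}
Assume (A1) and (A2), and let $0<\varepsilon<\gamma$. There are constants $r\ge1$ and $C$, depending only on $K,\Upsilon,\beta$, and $\varepsilon$, such that under either design, with probability at least $1-C/N^2$,
\begin{equation}
\label{eq:key}
\|\bm\Pi\bm Z\bm a\|^2\ge(\gamma-\varepsilon)\sum_{k=1}^K\|\bm\Pi\bm Z_k\bm a_k\|^2-r\|\bm a\|^2
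\qquad\text{for all }\bm a .
\end{equation}
If \eqref{eq:key} holds with $\varepsilon=\gamma/2$, then for all $\bm y$ and all $\bm\tau$ the collapsed sampler satisfies
\begin{equation}
\label{eq:trel}
\trel\le2+K^2\Lambda,\qquad
\Lambda=\frac2\gamma\max\Big\{1,\frac{2r\tau_0}{\min_{k\ge1}\tau_k}\Big\},
\end{equation}
and each sweep of backfitting multiplies the $\bm Q$-norm of the error by at most $1-1/(2+K^2\Lambda)$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:main}.
\end{proof}

\subsection{Unknown Variance Components}

In practice $\bm\tau$ has a prior, and each sweep ends with a draw of $\bm\tau$ given $\bm a$ and $\bm y$, still with $\mu$ integrated out. We call this the full collapsed sampler. Its efficiency also depends on how well the data determine the effects, which we measure by
\[
\omega=\max_{1\le k\le K}\frac1{I_k}\Big(1+\sum_{j=1}^{I_k}\frac1{1+n_{kj}}\Big).
\]

\begin{theorem}
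\label{th:unknown}
Fix a design satisfying \eqref{eq:key} with $\varepsilon=\gamma/2$, and let $b>1$. Let $\bm\tau$ have a log-concave prior density supported in $[1/b,b]^{K+1}$, and let $\bm y$ be generated from \eqref{eq:model} with any intercept and with precisions in this box. There are constants $\omega_0,c>0$, depending only on $K,\gamma,r$, and $b$, such that if $\omega\le\omega_0$, then with probability at least $1-\sum_{k=1}^Ke^{-cI_k}$ the full collapsed sampler satisfies
\[
\trel\le2+32(K+1)^2rb^2/\gamma .
\]
\end{theorem}

\begin{proof}
See Appendix \ref{app:unknown}.
\end{proof}

Truncated gamma priors with shape at least one are covered. The requirement $\omega\le\omega_0$ is not a growth condition. With $L=3/\omega_0$, it holds whenever each factor has at least $L$ levels and at most a fraction $1/L$ of them have fewer than $L$ observations.

\subsection{The Standard Sampler with Balanced Levels}

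For fixed $\bm\tau$, the conditional mean of the standard sampler after one sweep is an affine function of the current state. Its asymptotic convergence rate is the spectral radius of the linear part (Roberts \& Sahu, 1997). Suppose that the levels are balanced, so that $n_{kj}=n/I_k$, and let
\[
\rho_k=\frac{\tau_0n}{\tau_0n+\tau_kI_k}.
\]
Papaspiliopoulos et al.\ (2020) proved that the rate is $\max_k\rho_k$ for complete balanced tables and for $K=2$, and conjectured the same formula for all designs with balanced levels.

\begin{theorem}
\label{th:standard}
If $K\le4$, the rate of the standard sampler equals $\max_k\rho_k$ for every design with balanced levels and every $\bm\tau$. For each $K\ge5$, there are a design with balanced levels and a value of $\bm\tau$ for which the rate is strictly larger.
\end{theorem}

\begin{proof}
See Appendix \ref{app:standard}.
\end{proof}

Since $1/(1-\rho_k)$ grows linearly in the number of observations per level, the standard sampler slows down as data accumulate. Theorem \ref{th:main} shows that integrating out a single parameter removes this effect.

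\section{Example Designs}
\label{sec:examples}

\subsection{Designs with Unequal Level Frequencies}

Let $w_1,\dots,w_K$ be arbitrary probability vectors on the levels, for example power laws with any exponents. Suppose that for some $\delta\in(0,1]$ and all cells $z$,
\[
\delta\prod_kw_k(z_k)\le\pi(z)\le\delta^{-1}\prod_kw_k(z_k).
\]
A variance is the minimum of $\E(f-c)^2$ over constants $c$, so variances under $\pi$ and under the product measure differ by a factor of at most $1/\delta$. Hence (A1) holds with $\gamma=\delta^2$. Also $\pi_{kl}\le\delta^{-1}w_kw_l\le\delta^{-3}\pi_k\pi_l$, so (A2) holds with $\Upsilon=\delta^{-3}$ and $\beta=1$. The sampling model of Ghosh et al.\ (2022) is the Bernoulli design with $K=2$, uniform $w_k$, and $\delta$ close to one. Theorem \ref{th:main} thus gives a bounded number of backfitting sweeps per digit of accuracy without their balance and growth conditions.

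\subsection{Designs Driven by Latent Traits}

Suppose that an observation has latent traits $\bm x\sim\mathcal N(\bm 0,\bm\Omega)$, where $\bm\Omega$ is a $K\times K$ correlation matrix with smallest eigenvalue $\gamma>0$. Let its level on factor $k$ be any finite-valued function of $x_k$. This describes, for instance, able students tending to receive difficult items. The ratio of $\pi$ to the product of its marginals then has no uniform upper or positive lower bound.

Expand each $f_k$ in orthonormal Hermite polynomials of $x_k$, and collect the coefficients of degree $d$ in $\bm c_d\in\mathbb R^K$. Then $\Var_\pi(\sum_kf_k)=\sum_{d\ge1}\bm c_d^T\bm\Omega^{\circ d}\bm c_d$, where $\bm\Omega^{\circ d}$ is the entrywise power. The Schur product theorem gives $\bm\Omega^{\circ d}\succeq\gamma\bm I$, and hence (A1) (see also Guo \& Zhang, 2022). Gaussian hypercontractivity (Nelson, 1973) gives
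\[
\pi_{kl}(S\times T)\le\{\pi_k(S)\pi_l(T)\}^{1/(1+|\Omega_{kl}|)}.
\]
Since $|\Omega_{kl}|\le1-\gamma$, condition (A2) holds with $\Upsilon=1$ and $\beta=\gamma/2$.

\subsection{Designs Violating the Conditions}

Take multinomial designs with $K=2$, $I_1=I_2=I$, and all precisions equal to one. With two blocks, $\|P\|$ is the largest canonical correlation between them. Consequently, $\trel$ is the maximum over $\bm a$ of $\sum_k\bm a_k^T\bm Q_{kk}\bm a_k/\bm a^T\bm Q\bm a$, where $\bm Q_{kk}$ are the diagonal blocks of $\bm Q$. Call level $j$ isolated if all observations in row $j$ and column $j$ lie in cell $(j,j)$. If there are $m$ of them, choosing $\bm a_1=-\bm a_2$ to be the $j$th unit vector gives $\bm Z\bm a=\bm 0$, and so
\[
\trel\ge m(1-m/N).
\]

First let $I=2$ and let $\pi$ be uniform on the diagonal. Then (A2) holds with $\Upsilon=2$ and $\beta=1$, condition (A1) fails, and $\trel$ grows linearly in $N$.

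Next let $I=\lceil2N/\log N\rceil$ and let $\pi$ be an equal mixture of the uniform distributions on the diagonal and on all cells. Then (A1) holds with $\gamma=1/2$. A given level is isolated with probability $p=\{1-(I-1)/I^2\}^N=N^{-1/2+o(1)}$, and two given levels are both isolated with probability $(1+o(1))p^2$. Given isolation, $m/\log N\to1/4$ in probability. Since $Ip\to\infty$, Chebyshev's inequality shows that $\trel\ge(\log N)/8$ with probability tending to one. Hence neither condition suffices alone.

\section{Discussion}
\label{sec:discussion}

We have proved that the collapsed Gibbs sampler has bounded relaxation time for any fixed number of crossed factors, without assumptions on the sparsity or the balance of the design. Under a mild replication condition, the conclusion extends to unknown variance components.

Apart from the two-factor results reviewed in the introduction, the nearest work is that of Pandolfi et al.\ (2024). They analyze a different algorithm, based on conjugate gradients, through the spectrum of the posterior precision matrix on regular and Erd\H{o}s--R\'enyi type designs. Ascolani and Zanella (2024) obtain dimension-free mixing with unknown hyperparameters for nested models, in which the effects are conditionally independent. That independence fails for crossed factors, and \eqref{eq:key} takes its place in our proof of Theorem \ref{th:unknown}. The principle that regularization restores spectral concentration in sparse random graphs is known from Le et al.\ (2017), whose Laplacian bound uses regularization on the order of the largest expected degree. Here the prior supplies only a constant amount, however large and unequal the degrees are.

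The results have some limitations. The constants come from union bounds and are far too large to guide the choice of run length. Theorem \ref{th:unknown} assumes a correctly specified model and a compactly supported prior for the precisions. Finally, we have treated only random intercepts and Gaussian responses. For categorical responses the information matrix depends on the effects themselves, so a weighted version of \eqref{eq:key} would be needed.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Amit, Y. (1996). Convergence properties of the Gibbs sampler for perturbations of Gaussians. \emph{Annals of Statistics}, 24, 122--140.

Ascolani, F., \& Zanella, G. (2024). Dimension-free mixing times of Gibbs samplers for Bayesian hierarchical models. \emph{Annals of Statistics}, 52, 869--894.

Baayen, R. H., Davidson, D. J., \& Bates, D. M. (2008). Mixed-effects modeling with crossed random effects for subjects and items. \emph{Journal of Memory and Language}, 59, 390--412.

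Badea, C., Grivaux, S., \& M\"uller, V. (2012). The rate of convergence in the method of alternating projections. \emph{St.\ Petersburg Mathematical Journal}, 23, 413--434.

Bilu, Y., \& Linial, N. (2006). Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica}, 26, 495--519.

Brascamp, H. J., \& Lieb, E. H. (1976). On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{Journal of Functional Analysis}, 22, 366--389.

Buja, A., Hastie, T., \& Tibshirani, R. (1989). Linear smoothers and additive models. \emph{Annals of Statistics}, 17, 453--510.

Friedman, J., Kahn, J., \& Szemer\'edi, E. (1989). On the second eigenvalue in random regular graphs. \emph{Proceedings of the 21st ACM Symposium on Theory of Computing}, 587--598.

Gao, K., \& Owen, A. B. (2017). Efficient moment calculations for variance components in large unbalanced crossed random effects models. \emph{Electronic Journal of Statistics}, 11, 1235--1296.

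Ghosh, S., Hastie, T., \& Owen, A. B. (2022). Backfitting for large scale crossed random effects regressions. \emph{Annals of Statistics}, 50, 560--583.

Ghosh, S., \& Zhong, C. (2021). Convergence rate of a collapsed Gibbs sampler for crossed random effects models. arXiv preprint.

Guo, Z., \& Zhang, C.-H. (2022). Extreme eigenvalues of nonlinear correlation matrices with applications to additive models. \emph{Stochastic Processes and their Applications}, 150.

Janson, S. (1997). \emph{Gaussian Hilbert spaces}. Cambridge University Press.

Le, C. M., Levina, E., \& Vershynin, R. (2017). Concentration and regularization of random graphs. \emph{Random Structures \& Algorithms}, 51, 538--561.

Littlestone, N., \& Warmuth, M. K. (1986). \emph{Relating data compression and learnability}. Technical report, University of California, Santa Cruz.

Liu, J. S. (1994). The collapsed Gibbs sampler in Bayesian computations with applications to a gene regulation problem. \emph{Journal of the American Statistical Association}, 89, 958--966.

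Nelson, E. (1973). The free Markoff field. \emph{Journal of Functional Analysis}, 12, 211--227.

Pandolfi, A., Papaspiliopoulos, O., \& Zanella, G. (2024). Conjugate gradient methods for high-dimensional GLMMs. arXiv preprint.

Papaspiliopoulos, O., Roberts, G. O., \& Zanella, G. (2020). Scalable inference for crossed random effects models. \emph{Biometrika}, 107, 25--40.

Papaspiliopoulos, O., Stumpf-F\'etizon, T., \& Zanella, G. (2023). Scalable Bayesian computation for crossed and nested hierarchical models. \emph{Electronic Journal of Statistics}, 17, 3575--3612.

Roberts, G. O., \& Sahu, S. K. (1997). Updating schemes, correlation structure, blocking and parameterization for the Gibbs sampler. \emph{Journal of the Royal Statistical Society B}, 59, 291--317.

Sun, R., \& Ye, Y. (2021). Worst-case complexity of cyclic coordinate descent: $O(n^2)$ gap with randomized version. \emph{Mathematical Programming}, 185, 487--520.
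\par\endgroup

\appendix

\section{Proof of Theorem \ref{th:main}}
\label{app:main}

As in Friedman et al.\ (1989), we treat the large and the bounded values of a test vector separately. The large values are controlled through their level sets, following Bilu and Linial (2006). To make the union bounds independent of the numbers of levels, we describe sets and functions by a few of the observations, as in sample compression (Littlestone \& Warmuth, 1986).

For a function $\psi$ on the cells, write $\pi(\psi)$ for its expectation and $\av{\psi}=N^{-1}\sum_{i=1}^n\psi(z_i)$. By Chernoff's bound, $N/2<n\le2N$ with probability at least $1-2e^{-N/8}$. We include the complement of this event in the failure probability.

\subsection{A Union Bound over Subsamples}

For a set $J$ of observations and a function $\varphi$ on the cells, define
\[
\mathcal E(J,\varphi)=\exp\Big\{\sum_{i\notin J}\varphi(z_i)-N\pi(e^\varphi-1)\Big\}.
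\]

\begin{lemma}
\label{lem:union}
Let $q\ge1$. Suppose that a deterministic rule assigns at most $q^{s+1}$ functions to every multiset of $s$ cells, for each $s\ge0$. Let $0<x\le N$ and $t>0$. The probability that $\mathcal E(J,\varphi)\ge t$ for some $J$ with $|J|\le x$ and some $\varphi$ assigned to the cells of $J$ is at most $(q/t)(e^2qN/x)^x$.
\end{lemma}

\begin{proof}
In the multinomial design there are at most $N^s/s!$ sets $J$ of size $s$. Condition on the cells of $J$ and put $u=\pi(e^\varphi-1)\ge-1$. The conditional expectation of $\mathcal E(J,\varphi)$ is $(1+u)^{N-s}e^{-Nu}\le e^{-su}\le e^s$.

In the Bernoulli design, the expected number of observed sets of $s$ cells is at most $N^s/s!$. Given that such a set $J$ is observed, the other cells remain independent, and the expectation of $\mathcal E(J,\varphi)$ is at most $\exp\{-\sum_{z\in J}N\pi(z)(e^{\varphi(z)}-1)\}\le e^s$.

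In both cases, the sum of $\mathcal E(J,\varphi)$ over all admissible pairs has expectation at most
\[
q\sum_{s\le x}\frac{(eqN)^s}{s!}\le q\Big(\frac{eqN}x\Big)^x\sum_{s\ge0}\frac{x^s}{s!}=q\Big(\frac{e^2qN}x\Big)^x .
\]
The claim follows from Markov's inequality.
\end{proof}

\subsection{Small Sets of Levels}

Call a level occupied if it has at least one observation. For a set $S$ of occupied levels of one factor, let $d(S)$ be the number of observations at these levels. Let $\kappa(S)$ be the smaller of $|S|$ and the number of occupied levels of that factor outside $S$. For sets $S$ and $T$ belonging to different factors, let $d(S,T)$ be the number of observations lying in both.

\begin{lemma}
\label{lem:small}
For every $\alpha>0$ there are $\eta\in(0,1/2]$ and $C$, depending only on $K,\Upsilon,\beta$, and $\alpha$, such that with probability at least $1-C/N^2$, every such pair with $d(S,T)\le\eta N$ satisfies
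\[
d(S,T)\le\alpha\{d(S)+d(T)\}+\frac4\beta\{\kappa(S)+\kappa(T)\}.
\]
\end{lemma}

\begin{proof}
Fix factors $k\ne l$, and suppose that a pair with $d(S,T)=m\le N/2$ violates the inequality. Then $0<m<n$, so $\kappa(S)+\kappa(T)\ge1$. It follows that
\[
m>4/\beta,\qquad \kappa(S)+\kappa(T)<\beta m/4,\qquad d(S)+d(T)<m/\alpha .
\]
Choose one observation at each level of $S$ or of its occupied complement, whichever set is smaller, and do the same for $T$. This gives a set $J$ with $|J|\le\beta m/4$. On the occupied levels, $S$ agrees with a set $S'$ which is either a subset of the levels seen in $J$ or the complement of such a subset among all levels. The same holds for $T$ and a set $T'$. There are at most $4^{|J|+1}$ candidates for $(S',T')$.

For a candidate, let $w=\max\{\pi_k(S'),\pi_l(T')\}$. We may assume $w>0$, because cells of probability zero are almost surely unobserved. Let $A$ be the set of cells lying in both $S'$ and $T'$, and let $B$ be the set of cells lying in at least one of them. Define $\varphi$ by letting $e^\varphi$ equal $1/(4\Upsilon w^\beta)$ on $A$, equal $1/2$ on $B\setminus A$, and equal $1$ elsewhere. By (A2) and $\pi(B)\ge w$,
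\[
\pi(e^\varphi-1)\le\frac{\pi(A)}{4\Upsilon w^\beta}-\frac{\pi(B)}2\le-\frac w4 .
\]
For the violating pair, the number $j$ of observations outside $J$ which lie in $A$ satisfies $3m/4\le j\le m$, and fewer than $m/\alpha$ observations lie in $B$. Minimizing over $w$ gives $w^{-\beta j}e^{Nw/4}\ge\{eN/(4\beta j)\}^{\beta j}\ge\{N/(2m)\}^{3\beta m/4}$. Hence
\[
\mathcal E(J,\varphi)\ge(4\Upsilon)^{-m}2^{-m/\alpha}\Big(\frac N{2m}\Big)^{3\beta m/4}.
\]
By Lemma \ref{lem:union} with $q=4$ and $x=\beta m/4$, a violation with this value of $m$ has probability at most
\[
4\Big(\frac{16e^2N}{\beta m}\Big)^{\beta m/4}(4\Upsilon)^m2^{m/\alpha}\Big(\frac{2m}N\Big)^{3\beta m/4}
=4\Big(\frac{C_1m}N\Big)^{\beta m/2},
\]
where $C_1\ge1$ depends only on $\Upsilon,\beta$, and $\alpha$. Take $\eta=1/(2C_1)$. For $4/\beta<m\le\eta N$, the last expression is at most $4(C_1m/N)^22^{2-\beta m/2}$. Summing over $m$, $k$, and $l$ proves the lemma.
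\end{proof}

\subsection{Bounded Functions}

For a tuple $g=(g_1,\dots,g_K)$ of functions of the respective factors, put
\[
h_g=\Big(\sum_kg_k\Big)^2-\gamma\sum_kg_k^2=(1-\gamma)\sum_kg_k^2+\sum_{k\ne l}g_kg_l .
\]
Since a second moment is at least the variance, (A1) implies
\begin{equation}
\label{eq:population}
\pi(h_g)\ge-\gamma\sum_k\pi(g_k)^2 .
\end{equation}

\begin{definition}[Simple Tuples]
Let $M\ge1$ and $\delta,\xi\in(0,1)$. A tuple $g$ is simple if its values are multiples of $\delta$ in $[-M,M]$ and there is a set $J$ of at most $\xi N$ observations such that each $g_k$ is constant on the levels not seen in $J$.
\end{definition}

\begin{lemma}
\label{lem:bounded}
There are $\xi,c>0$ and $C$, depending only on $K,M$, and $\delta$, such that with probability at least $1-Ce^{-cN}$ we have $|\av\psi-\pi(\psi)|\le\delta$ for every simple $g$ and every $\psi\in\{g_1,\dots,g_K,h_g\}$.
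\end{lemma}

\begin{proof}
All these functions are bounded by $H=K^2M^2$. Let $\theta=\delta/(2H^2)$, and assign to $J$ all the corresponding functions $\varphi=\pm\theta\psi$. There are at most $q^{|J|+1}$ of them, where $q=2(K+1)(2M/\delta+1)^K$. Since $|\varphi|\le1$, we have $e^\varphi-1\le\varphi+\varphi^2$. A deviation larger than $\delta$ therefore implies, for one of the two signs,
\[
\log\mathcal E(J,\varphi)\ge N\theta\delta-N\theta^2H^2-|J|\ge N\{\delta^2/(4H^2)-\xi\}.
\]
By Lemma \ref{lem:union}, this has probability at most $q\exp[N\{\xi\log(e^3q/\xi)-\delta^2/(4H^2)\}]$. The coefficient of $N$ is negative when $\xi$ is small enough.
\end{proof}

\subsection{Proof of the Design Inequality}

We choose constants in the following order. Take $R\ge1$, and let $\eta$ be given by Lemma \ref{lem:small} with $\alpha=R^{-2}$. Take $M\ge\eta^{-1/2}$ and $\delta\le1/(5M)$, and let $\xi$ be given by Lemma \ref{lem:bounded}. Finally take $r\ge1/(\xi\delta^2)$. By making $R$, $M$, $1/\delta$, and $r$ large enough in turn, we also ensure that
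\begin{equation}
\label{eq:constants}
\frac{2K^2}R+\frac{4K}{M^2}+17K^2M\delta+\frac{16K^2R}{\beta\sqrt r}\le\varepsilon .
\end{equation}
We show that \eqref{eq:key} holds whenever the conclusions of the two lemmas hold and $n\le 2N$.

Given $\bm a$, let $\bar a_k=n^{-1}\sum_jn_{kj}a_{kj}$ and $f_k(j)=a_{kj}-\bar a_k$. Then $\av{f_k}=0$, $\|\bm\Pi\bm Z_k\bm a_k\|^2=N\av{f_k^2}$, and $\|\bm\Pi\bm Z\bm a\|^2=N\av{(\sum_kf_k)^2}$. There is nothing to prove unless the right-hand side of \eqref{eq:key} is positive. After rescaling, we may therefore assume
\begin{equation}
\label{eq:normalization}
\sum_k\av{f_k^2}=1,\qquad\|\bm a\|^2\le N/r,
\end{equation}
and it suffices to show that $\av{h_f}\ge-\varepsilon$. Let $\tilde f_k$ be $f_k$ clipped to $[-M,M]$.

\paragraph{Level sets.}
Consider a threshold $x\ne0$ which is not one of the $a_{kj}$. It splits the occupied levels into those with $a_{kj}>x$ and those with $a_{kj}<x$. One of these two sets consists of the levels for which $x$ lies between $0$ and $a_{kj}$. For such a level, $|x-\bar a_k|\le|a_{kj}|+|f_k(j)|$. Taking all sets and sums over occupied levels, and substituting $x=\bar a_k\pm t$, we obtain
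\[
\mathcal K_k:=\int_0^\infty t\,\big\{\kappa(\{f_k>t\})+\kappa(\{f_k<-t\})\big\}\,dt
\le\sum_j|a_{kj}|\big(|a_{kj}|+|f_k(j)|\big).
\]
The sum of $f_k(j)^2$ over all factors and occupied levels is at most $N$. Hence \eqref{eq:normalization} and the Cauchy--Schwarz inequality give
\begin{equation}
\label{eq:complexity}
\sum_k\mathcal K_k\le\|\bm a\|^2+\|\bm a\|\sqrt N\le2N/\sqrt r .
\end{equation}

\paragraph{Large values.}
Fix $k\ne l$. Let $F$ be the positive or the negative part of $f_k$, and let $G$ be the positive or the negative part of $f_l$. Let $S_s=\{F>s\}$ and $T_t=\{G>t\}$, again as sets of occupied levels. Then
\begin{equation}
\label{eq:layer}
N\av{FG-\min(F,M)\min(G,M)}=\iint_{s,t>0,\ \max(s,t)>M}d(S_s,T_t)\,ds\,dt .
\end{equation}
On this domain, $d(S_s,T_t)\le N/M^2\le\eta N$ by \eqref{eq:normalization}. We bound the integrand by $d(S_s)$ where $t<s/R$, by $d(T_t)$ where $s<t/R$, and by Lemma \ref{lem:small} on the remaining region. Since $\int_0^\infty s\,d(S_s)\,ds=N\av{F^2}/2$, the integral in \eqref{eq:layer} is at most
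\[
\Big(\frac1R+\alpha R\Big)\frac N2\av{F^2+G^2}
+\frac{4R}\beta\int_0^\infty t\,\{\kappa(S_t)+\kappa(T_t)\}\,dt .
\]
Summing over the four choices of $(F,G)$, and using $\alpha=R^{-2}$ and \eqref{eq:complexity}, gives
\[
\av{|f_kf_l-\tilde f_k\tilde f_l|}\le\frac2R+\frac{16R}{\beta\sqrt r}.
\]
As $f_k^2\ge\tilde f_k^2$ and $\gamma\le1$, it follows that
\begin{equation}
\label{eq:large}
\av{h_f}\ge\av{h_{\tilde f}}-\frac{2K^2}R-\frac{16K^2R}{\beta\sqrt r}.
\end{equation}

\paragraph{Bounded values.}
If level $j$ is occupied and $|a_{kj}|>\delta$, let $g_k(j)$ be $\tilde f_k(j)$ rounded towards zero to a multiple of $\delta$. At all other levels, let $g_k(j)$ be $-\bar a_k$, clipped and rounded in the same way. By \eqref{eq:normalization}, the first case occurs for at most $N/(r\delta^2)\le\xi N$ pairs $(k,j)$. Choosing one observation for each of them shows that $g$ is simple.

At every observation, $|g_k-\tilde f_k|\le2\delta$, and hence $|h_g-h_{\tilde f}|\le8K^2M\delta$. Also $|\av{\tilde f_k}|=|\av{\tilde f_k-f_k}|\le\av{f_k^2}/M\le1/M$. Since $\av1\le2$, Lemma \ref{lem:bounded} gives $|\pi(g_k)|\le5\delta+1/M\le2/M$. Applying the lemma to $h_g$ and using \eqref{eq:population}, we find
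\[
\av{h_{\tilde f}}\ge\pi(h_g)-\delta-16K^2M\delta\ge-\frac{4K}{M^2}-17K^2M\delta .
\]
Together with \eqref{eq:large} and \eqref{eq:constants}, this gives $\av{h_f}\ge-\varepsilon$ and proves \eqref{eq:key}.

\subsection{From the Design Inequality to the Relaxation Time}

We use a standard bound on products of projections (see Badea et al., 2012).

\begin{lemma}
\label{lem:projections}
If orthogonal projections $P_1,\dots,P_L$ on a Hilbert space satisfy $\|h\|^2\le\Lambda\sum_k\|h-P_kh\|^2$ for all $h$, then $\|P_L\cdots P_1\|\le1-1/(2+L^2\Lambda)$.
\end{lemma}

\begin{proof}
Let $\|h_0\|=1$ and $h_k=P_kh_{k-1}$. By Pythagoras, $\sum_k\|h_k-h_{k-1}\|^2=1-\|h_L\|^2$. Since $h_k$ is in the range of $P_k$, we have $\|h_L-P_kh_L\|^2\le\|h_L-h_k\|^2\le(L-k)(1-\|h_L\|^2)$. Summing over $k$ gives $\|h_L\|^2\le(L^2\Lambda/2)(1-\|h_L\|^2)$. Hence $1-\|h_L\|\ge(1-\|h_L\|^2)/2\ge1/(2+L^2\Lambda)$.
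\end{proof}

Let $\bm D=\diag(\bm Q_{11},\dots,\bm Q_{KK})$ and $\theta=\min\{1,\min_{k\ge1}\tau_k/(2r\tau_0)\}$. By \eqref{eq:key} with $\varepsilon=\gamma/2$,
\[
\bm a^T\bm Q\bm a\ge\theta\tau_0\|\bm\Pi\bm Z\bm a\|^2+\bm a^T\bm\Delta\bm a
\ge\frac{\theta\gamma}2\tau_0\sum_k\|\bm\Pi\bm Z_k\bm a_k\|^2+\frac12\bm a^T\bm\Delta\bm a .
\]
Since $\Lambda=2/(\theta\gamma)\ge2$, this shows that
\begin{equation}
\label{eq:QD}
\bm Q\succeq\Lambda^{-1}\bm D .
\end{equation}
In the inner product defined by $\bm Q$, let $\bm p_k$ be the orthogonal projection onto the orthogonal complement of the vectors supported on block $k$. Updating factor $k$ in backfitting multiplies the error by $\bm p_k$. By \eqref{eq:QD},
\begin{equation}
\label{eq:linear}
\sum_k\|\bm v-\bm p_k\bm v\|_{\bm Q}^2=\bm v^T\bm Q\bm D^{-1}\bm Q\bm v\ge\Lambda^{-1}\|\bm v\|_{\bm Q}^2 ,
\end{equation}
so Lemma \ref{lem:projections} proves the claim about backfitting.

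For the sampler we reduce to linear functions, as in Amit (1996). Let $P_k$ be conditional expectation given all blocks except $\bm a_k$. The map $\bm v\mapsto\bm v^T\bm Q(\bm a-\bm m)$ is an isometry onto the centered linear functions, under which $P_k$ corresponds to $\bm p_k$. The square integrable functions with mean zero form the orthogonal sum of the symmetric tensor powers of this space, and $P_k$ acts on the $d$th power as $\bm p_k^{\otimes d}$ (Janson, 1997, Chapter 4). Since $\bm p_k^{\otimes d}\preceq\bm p_k\otimes\bm I\otimes\dots\otimes\bm I$, inequality \eqref{eq:linear} extends to
\begin{equation}
\label{eq:tensorization}
\Var(h)\le\Lambda\sum_{k=1}^K\|h-P_kh\|^2
\end{equation}
for all square integrable $h$. A sweep is a product of the $P_k$, so Lemma \ref{lem:projections} gives \eqref{eq:trel}. \qed

\section{Proof of Theorem \ref{th:unknown}}
\label{app:unknown}

Throughout, $\bm\tau$ ranges over $[1/b,b]^{K+1}$, so \eqref{eq:QD} and \eqref{eq:tensorization} hold with $\Lambda=4rb^2/\gamma$. The constants $c_1,c_2$ depend only on $K,\gamma,r$, and $b$. Put $I_0=n-1$, $U_0=\|\bm\Pi(\bm y-\bm Z\bm a)\|^2/2$, and $U_k=\|\bm a_k\|^2/2$ for $k\ge1$. The joint posterior is
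\begin{equation}
\label{eq:joint}
p(\bm a,\bm\tau\mid\bm y)\propto p(\bm\tau)\prod_{k=0}^K\tau_k^{I_k/2}e^{-\tau_kU_k}.
\end{equation}
We first show that, with the stated probability, the posterior covariance of $\bm U=(U_0,\dots,U_K)$ satisfies
\begin{equation}
\label{eq:missing}
\Cov(\bm U\mid\bm\tau)\preceq\bm W:=\frac1{4b^2}\diag(I_0,\dots,I_K)\qquad\text{for all }\bm\tau .
\end{equation}

\subsection{Bounding the Conditional Covariance}

Let $\bm\Sigma=\bm Q^{-1}$ and $\bm G_k=(\bm Z_k^T\bm\Pi\bm Z_k+\bm I)^{-1}\preceq\bm I$. By \eqref{eq:QD},
\[
\bm\Sigma\preceq b\Lambda\diag(\bm G_1,\dots,\bm G_K).
\]
The matrix $\bm G_k^{-1}$ equals $\diag_j(1+n_{kj})$ minus a positive semidefinite matrix of rank one. Eigenvalue interlacing therefore gives $\tr\bm G_k\le1+\sum_j(1+n_{kj})^{-1}\le\omega I_k$.

Put $\bm L=\bm\Sigma\bm Z^T\bm\Pi$ and $\bm S=\bm\Pi\bm Z\bm\Sigma\bm Z^T\bm\Pi$. Since $\bm Q\succeq\bm\Delta$ and $\bm Q\succeq\tau_0\bm Z^T\bm\Pi\bm Z$, the matrices $\bm\Sigma$, $\bm L$, and $\bm S$ have operator norm at most $b$. The rank of $\bm S$ is at most $I_+=\sum_{k\ge1}I_k$. By \eqref{eq:posterior}, $\bm Z^T\bm\Pi(\bm y-\bm Z\bm m)=\bm\Delta\bm m/\tau_0$. With $X_k=\sup_{\bm\tau}\|\bm G_k^{1/2}\bm m_k\|$, the variance formula for Gaussian quadratic forms now gives
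\begin{equation}
\label{eq:variances}
\begin{aligned}
\Var(U_k\mid\bm\tau)&=\tfrac12\tr\bm\Sigma_{kk}^2+\bm m_k^T\bm\Sigma_{kk}\bm m_k\le c_1(\omega I_k+X_k^2),\qquad k\ge1,\\
\Var(U_0\mid\bm\tau)&=\tfrac12\tr\bm S^2+\tau_0^{-2}\bm m^T\bm\Delta\bm\Sigma\bm\Delta\bm m\le c_1\Big(I_++\sum_{k\ge1}X_k^2\Big).
\end{aligned}
\end{equation}
By Jensen's inequality, $\omega\ge1/(1+n/I_k)$. For $\omega\le1/2$ this gives $2\le I_k\le2\omega n$, and so $I_+\le4K\omega I_0$.

It remains to bound $X_k$. If $\bm a^*$ and $\bm e^*$ are the effects and errors which generated the data, then
\[
\bm m=(\bm I-\bm\Sigma\bm\Delta)\bm a^*+\tau_0\bm L\bm e^*=\bm R(\bm\tau)\bm\zeta ,
\]
where $\bm\zeta$ is the standard normal vector obtained by rescaling $(\bm a^*,\bm e^*)$. Let $\bm E_k$ be the coordinate projection onto block $k$. The derivative of $(\bm\Sigma,\bm L,\bm S)$ is $-(\bm\Sigma\bm E_k\bm\Sigma,\bm\Sigma\bm E_k\bm L,\bm L^T\bm E_k\bm L)$ with respect to $\tau_k$ for $k\ge1$, and $-(\bm L\bm L^T,\bm L\bm S,\bm S^2)$ with respect to $\tau_0$. Hence the mixed derivatives $\partial_A\bm R$, for $A\subseteq\{0,\dots,K\}$, have operator norms bounded in terms of $K$ and $b$. The rows $\bm R_k$ belonging to block $k$ satisfy
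\[
\E\|\bm G_k^{1/2}(\partial_A\bm R_k)\bm\zeta\|\le\|\partial_A\bm R\|\sqrt{\tr\bm G_k}.
\]
On an interval of length $\ell$, a smooth vector-valued function satisfies $\sup\|F\|\le\ell^{-1}\int\|F\|+\int\|F'\|$. Applying this in each coordinate of $\bm\tau$ and taking expectations gives $\E X_k\le c_2\sqrt{\omega I_k}$. Enlarging $c_2$ if necessary, $X_k$ is also a $c_2$-Lipschitz function of $\bm\zeta$. By Gaussian concentration, it exceeds its mean by $u$ with probability at most $\exp\{-u^2/(2c_2^2)\}$.

Let $\delta\in(0,1)$ and $\omega_0\le\delta/(4c_2^2)$. Then $X_k^2\le\delta I_k$ for all $k\ge1$, except with probability at most $\sum_k\exp\{-\delta I_k/(8c_2^2)\}$. Choosing first $\delta$ and then $\omega_0$ small enough, \eqref{eq:variances} gives $\Var(U_k\mid\bm\tau)\le I_k/\{4(K+1)b^2\}$ for $k=0,\dots,K$. A covariance matrix of order $K+1$ is at most $K+1$ times its diagonal, so \eqref{eq:missing} follows.

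\subsection{Combining the Updates}

Fix data satisfying \eqref{eq:missing}. By \eqref{eq:joint}, the negative log marginal likelihood of $\bm\tau$ has Hessian
\[
\diag_k\{I_k/(2\tau_k^2)\}-\Cov(\bm U\mid\bm\tau)\succeq\bm W .
\]
As the prior is log-concave, the marginal posterior has the form $e^{-V}$ with $V(\bm\tau)-\bm\tau^T\bm W\bm\tau/2$ convex. For such a density, the inequality of Brascamp and Lieb (1976) states that $\Var(g)\le\E(\nabla g^T\bm W^{-1}\nabla g)$ for all smooth $g$.

Let $h$ be a bounded function of $\bm a$ and let $g(\bm\tau)=\E(h\mid\bm\tau)$. Then $\nabla g=-\Cov(\bm U,h\mid\bm\tau)$. By \eqref{eq:missing} and the Cauchy--Schwarz inequality, $(\bm v^T\nabla g)^2\le\Var(h\mid\bm\tau)\,\bm v^T\bm W\bm v$ for all $\bm v$. Thus $\nabla g^T\bm W^{-1}\nabla g\le\Var(h\mid\bm\tau)$, and
\begin{equation}
\label{eq:twoblock}
\Var(h)=\E\Var(h\mid\bm\tau)+\Var(g)\le2\,\E\Var(h\mid\bm\tau).
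\end{equation}
By approximation, this holds for all square integrable functions of $\bm a$.

Now let $h(\bm a,\bm\tau)$ have mean zero. Let $P_0$ and $P_{\bm\tau}$ denote conditional expectation given $\bm a$ and given $\bm\tau$, respectively. Applying \eqref{eq:twoblock} to $P_0h$ gives
\[
\|h\|\le\|h-P_0h\|+\sqrt2\,\|(1-P_{\bm\tau})P_0h\|\le(1+\sqrt2)\|h-P_0h\|+\sqrt2\,\|h-P_{\bm\tau}h\| .
\]
Using the Cauchy--Schwarz inequality, and then \eqref{eq:tensorization} conditionally on $\bm\tau$, we obtain
\[
\|h\|^2\le8\big(\|h-P_0h\|^2+\|h-P_{\bm\tau}h\|^2\big)\le8\Lambda\sum_{k=0}^K\|h-P_kh\|^2 .
\]
A sweep of the full sampler is a product of $P_0,\dots,P_K$. Lemma \ref{lem:projections} therefore gives $\trel\le2+8(K+1)^2\Lambda$. \qed

\section{Proof of Theorem \ref{th:standard}}
\label{app:standard}

\subsection{Separating Means and Contrasts}

We begin with the decomposition of Papaspiliopoulos et al.\ (2020). The linear part of a sweep is obtained by setting $\bm y=\bm 0$ and replacing draws by means. It is a block Gauss--Seidel iteration for a positive definite matrix, so its eigenvalues have modulus less than one. Write $\bm Z_k\bm a_k=\bar a_k\bm 1+\bm f_k$, where $\bm f_k$ lies in the space $H_k$ of centered vectors in the column space of $\bm Z_k$. Let $\bm P_k$ be the orthogonal projection onto $H_k$. With balanced levels, the updates are
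\[
\mu\leftarrow-\sum_l\bar a_l,\qquad
\bar a_k\leftarrow-\rho_k\Big(\mu+\sum_{l\ne k}\bar a_l\Big),\qquad
\bm f_k\leftarrow-\rho_k\bm P_k\sum_{l\ne k}\bm f_l .
\]
The new means satisfy $\bar a_k'=\rho_k\{\bar a_k+\sum_{l<k}(\bar a_l-\bar a_l')\}$. This system is triangular, with eigenvalues $\rho_1,\dots,\rho_K$, and $\mu$ contributes the eigenvalue zero. Every other nonzero eigenvalue $\lambda$ satisfies
\begin{equation}
\label{eq:eigen}
\frac\lambda{\rho_k}\bm f_k+\bm P_k\Big(\lambda\sum_{l<k}\bm f_l+\sum_{l>k}\bm f_l\Big)=\bm 0,\qquad k=1,\dots,K,
\end{equation}
for vectors $\bm f_k$ in the complexifications of the $H_k$, not all zero. Choose $x$ with $x^K=1/\lambda$ and put $\bm h_k=x^k\bm f_k$. With indices taken modulo $K$, equation \eqref{eq:eigen} is equivalent to
\begin{equation}
\label{eq:circulant}
\frac{\bm h_k}{\rho_k}+\bm P_k\sum_{j=1}^{K-1}x^j\bm h_{k-j}=\bm 0,\qquad k=1,\dots,K .
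\end{equation}

\subsection{At Most Four Factors}

By adding spaces $H_k=\{\bm 0\}$, we may assume that $K=4$ in \eqref{eq:eigen}. Suppose that $|\lambda|>\max_k\rho_k$. Conjugating $\lambda$ if necessary, we can take $x=e^{s+i\theta}$ with $s>0$ and $0\le\theta\le\pi/4$. Normalize so that $\sum_k\|\bm h_k\|^2=1$. Multiplying \eqref{eq:circulant} by $\bm h_k^*$ and summing over $k$ gives
\begin{equation}
\label{eq:scalar}
A+c_1x+c_2x^2+c_3x^3=0,\qquad
A=\sum_k\frac{\|\bm h_k\|^2}{\rho_k}>e^{4s},\qquad
c_j=\sum_k\bm h_k^*\bm h_{k-j}.
\end{equation}
The cyclic shift of the blocks is unitary, and its fourth power is the identity. Hence $c_j=\sum_{m=0}^3w_mi^{jm}$ for a probability vector $(w_0,\dots,w_3)$. With $u=w_0-w_2$ and $v=w_1-w_3$, it follows that
\[
c_1=u+iv,\qquad c_3=u-iv,\qquad|u|+|v|\le1,\qquad c_2=2(w_0+w_2)-1\ge2|u|-1 .
\]
Write $S=\sinh s$, $C=\cosh s$, and $t=Ae^{-2s}$, so that $t>e^{2s}>C$. Dividing \eqref{eq:scalar} by $x^2$ and taking real and imaginary parts gives
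\[
t\cos2\theta+c_2+2C(u\cos\theta+v\sin\theta)=0,\qquad
t\sin2\theta=2S(u\sin\theta-v\cos\theta).
\]
The second equation says that $t\sin\theta=S(u\tan\theta-v)$. Using it to eliminate $v$ from the first, we obtain
\begin{equation}
\label{eq:t}
t=-c_2-\frac{2uC}{\cos\theta}+\frac{2t(S+C)\sin^2\theta}S .
\end{equation}
Let $p=\max(-u,0)\in[0,1]$. Since $0\le\tan\theta\le1$, we have $u\tan\theta-v\le\max(u,0)+|v|\le1-p$, and therefore $t\sin\theta\le S(1-p)$. In particular $\sin\theta\le S/C$, so $\cos\theta\ge1/C$. Noting that $2S(S+C)=e^{2s}-1$, we find
\[
-c_2-\frac{2uC}{\cos\theta}\le1+2p\Big(\frac C{\cos\theta}-1\Big)\le1+2pS^2\le1+p(e^{2s}-1)
\]
and
\[
\frac{2t(S+C)\sin^2\theta}S\le\frac{2S(S+C)(1-p)^2}t\le(1-p)(e^{2s}-1).
\]
By \eqref{eq:t}, $t\le e^{2s}$, which is a contradiction. The rate is therefore $\max_k\rho_k$.

\subsection{Five or More Factors}

Let all $K$ factors induce the same partition of the observations into $I\ge2$ groups of equal size. Choose the precisions so that $\rho_k=1/(1+\epsilon)$ for every $k$. The contrasts then have an equicorrelated precision matrix, which is the slow example for cyclic coordinate descent studied by Sun and Ye (2021). Taking all $\bm h_k$ equal to the same nonzero vector in \eqref{eq:circulant} shows that $\lambda=x^{-K}$ is an eigenvalue whenever
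\[
1+x+\dots+x^{K-1}=-\epsilon .
\]
At $\epsilon=0$ this equation has the simple root $e^{2\pi i/K}$, so for small $\epsilon$ it has a root $x=e^{2\pi i/K}+\mathcal O(\epsilon)$. Multiplying the equation by $x-1$ gives $x^K=1+\epsilon(1-x)$. Hence
\[
|\lambda|=1-\epsilon\{1-\cos(2\pi/K)\}+\mathcal O(\epsilon^2),
\qquad\text{whereas}\qquad
\rho_k=1-\epsilon+\mathcal O(\epsilon^2).
\]
For $K\ge5$ we have $\cos(2\pi/K)>0$, so $|\lambda|>\max_k\rho_k$ for all sufficiently small $\epsilon>0$. \qed

\end{document}
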